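\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eve}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\hy}{\mathsf{hy}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\ind}{\mathsf{ind}}
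\newcommand{\coind}{\mathsf{coind}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\av}[1]{\langle #1,\alpha^\vee\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Borel-Weil Theorem and Highest Weights]{Borel-Weil Theorem and Highest Weights for Smooth Connected Algebraic Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Borel-Weil theorem, with an explicit set of highest weights, for every affine algebraic supergroup whose even part is smooth and connected and has a split maximal torus. The Borel super-subgroup is arbitrary, and so is the base field, of characteristic different from $2$. The highest weights are cut out by one inequality for each even simple root. For quasireductive supergroups this solves a problem of Shibata. As applications, we determine when all dominant weights occur, and we prove Steinberg's tensor product theorem with no assumption on the odd part.
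\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to complete the Borel-Weil theorem for algebraic supergroups by determining the weights which occur in it. Throughout, $\Bbbk$ is a field of characteristic $p\neq2$ (possibly $p=0$), and $\G$ is an affine algebraic supergroup over $\Bbbk$ with even part $G$. One calls $\G$ \emph{quasireductive} if $G$ is split, connected and reductive.

In characteristic zero, Kac \cite{Kac77} classified the finite-dimensional simple modules of the simple Lie superalgebras. Penkov and Serganova \cite{PS94} gave a finite-dimensionality criterion for highest weight modules over an arbitrary finite-dimensional Lie superalgebra, and Serganova \cite{Ser11} constructed the simple supermodules of quasireductive supergroups.

Shibata \cite[\S4.4]{Shi20} extended the last construction to all $p\neq2$. He showed that the simple supermodules of a quasireductive supergroup are, up to parity change, the socles of the non-zero induced supermodules $H^0(\lambda)$. He left open the problem of finding a unified description of
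\[
\Lambda^\flat:=\{\lambda\mid H^0(\lambda)\neq0\},
\]
see \cite[end of \S4.5]{Shi20}. If $\G$ has a distinguished parabolic super-subgroup, then $\Lambda^\flat$ is the set $\Lambda^+$ of dominant weights of $G$ \cite[\S5.2]{Shi20}; see \cite{Shi26} for recent work in this setting. Beyond this case, for $p>0$, the set has been found one family at a time: by Brundan and Kleshchev \cite{BKl03} for queer supergroups, by Shu and Wang \cite{SW08} for ortho-symplectic ones, and by Cheng, Shu and Wang \cite{CSW19} for the exceptional ones. The last two papers use odd reflections, as Brundan and Kujawa \cite{BKu03} did for general linear supergroups, following Serganova. Zubkov \cite{Zub26} has recently described the supergroups with even part $\SL_2$, $\mathrm{PSL}_2$ or $\GL_2$. They include an exceptional supergroup in characteristic $3$, found by Bouarroudj and Zubkov \cite{BZ25}.

Our first purpose is to solve Shibata's problem and to remove the reductivity hypothesis. We assume only that
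\begin{center}
\emph{$G$ is smooth and connected, and has a split maximal torus $T$.}
\end{center}
The unipotent radical of $G$ need not act trivially on simple supermodules, so this case does not follow formally from the quasireductive one. It covers supergroups of Cartan type, for example. Without connectedness or smoothness, the problem would include the classification of simple modules for all finite groups or all restricted Lie algebras.

Let $\Lambda$ be the character group of $T$. Write $\g=\Lie(\G)=\g_\eve\oplus V$, and let $\Delta$ be the set of \emph{roots}, that is, of non-zero weights of $\g$. The following data are taken over an algebraic closure of $\Bbbk$. Let $N$ be the unipotent radical of $G$, and set $\n:=\Lie(N)$ and $\bar G:=G/N$. Simple roots, coroots and $\Lambda^+$ refer to the reductive group $\bar G$. For $\mu\in\Lambda$, extend $d\mu$ from $\Lie(T)$ to $\g_\eve$ by zero on $\n$ and on all root spaces. Put
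\[
b^\mu(v,w):=d\mu([v,w])\quad(v,w\in V),\qquad
r_\delta(\mu):=\operatorname{rank}\big(b^\mu|_{V^\delta\times V^{-\delta}}\big).
\]
For a ray $R=\Q_{>0}\beta$ in $\Lambda\otimes\Q$, set
\[
\sigma_R(\mu):=\sum_{\delta\in R\cap\Lambda}r_\delta(\mu)\,\delta .
\]

A Borel super-subgroup containing $T$ is given by a cocharacter $\gamma$ of $T$ which is \emph{regular}, that is, non-zero on all roots. We call $\delta$ \emph{positive} if $\gamma(\delta)>0$. Let $\alpha$ be a simple root. If $\av{\delta}\neq0$, we call $\gamma(\delta)/\av{\delta}$ the \emph{slope} of $\delta$. After perturbing $\gamma$ without changing its signs on $\Delta$, we may assume, for every $\alpha$, that non-proportional roots have different slopes. Let $R_1,\dots,R_\ell$ be the rays spanned by the positive odd roots whose slope lies strictly between $0$ and the slope $\gamma(\alpha)/2$ of $\alpha$, listed by increasing slope. Put $R_\alpha:=\Q_{>0}\alpha$. For $\lambda\in\Lambda$, define
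\begin{equation}\label{eq:n}
\begin{gathered}
\lambda^{(0)}:=\lambda,\qquad
\lambda^{(i)}:=\lambda^{(i-1)}-\sigma_{R_i}(\lambda^{(i-1)}),\\
n_\alpha(\lambda):=\av{\lambda^{(\ell)}-\tfrac12\sigma_{R_\alpha}(\lambda^{(\ell)})}.
\end{gathered}
\end{equation}
Thus one applies $\ell$ generalized odd reflections, and then half of one more.

\medskip
\noindent{\bf Theorem (Theorem~\ref{thm:main}).}
{\it We have $H^0(\lambda)\neq0$ if and only if $n_\alpha(\lambda)\geq0$ for every simple root $\alpha$. For such $\lambda$ the socle $L(\lambda)$ of $H^0(\lambda)$ is simple. Up to parity change, each simple $\G$-supermodule is isomorphic to exactly one $L(\lambda)$.}
\medskip

For $p=0$ this should be regarded as a form of the criterion in \cite{PS94}. The main point is that the same formula holds in every odd characteristic.

Our second purpose is to remove the hypotheses from two further results of Shibata. Put $d_\delta:=\max_{\mu\in\Lambda}r_\delta(\mu)$ and $\varrho:=\frac12\sum_{\gamma(\delta)>0}d_\delta\,\delta$.

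\medskip
\noindent{\bf Theorem (Section~\ref{sec:appl}).}
{\it
\begin{enumerate}
\item $\Lambda^\flat=\Lambda^+$ if and only if $\av{\varrho}\leq\frac12$ for every simple root $\alpha$.
\item Let $\Bbbk$ be algebraically closed with $p>2$. If $0\leq n_\alpha(\lambda)<p^r$ for every simple root $\alpha$, and $\mu\in\Lambda^+$, then $L(\lambda+p^r\mu)\cong L(\lambda)\otimes L_\ev(p^r\mu)$ up to parity change.
\end{enumerate}}
\smallskip

\noindent Here $L_\ev(\nu)$ is the simple $\bar G$-module of highest weight $\nu$. A tensor product theorem was proved in \cite{Shi24} for quasireductive supergroups whose root system has a ``special base''.

The reduction of the main theorem to supergroups whose roots lie on a line follows the idea of \cite{PS94} and of the method of odd reflections. Most of our work concerns these supergroups of rank one. We argue by induction on $\dim V$, in the manner of the orbit method \cite{Dix96}, with a variant of Blattner's irreducibility criterion \cite{Bla69}. Our treatment of a non-abelian minimal ideal is modelled on Block's theorem \cite{Blo69}. No classification of supergroups is used.

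Section~\ref{sec:prelim} sets up highest weight theory. Section~\ref{sec:one} treats rank one, and Section~\ref{sec:BW} contains the proof of the main theorem. Applications and examples are in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harish-Chandra Pairs}

A \emph{Harish-Chandra pair} $(G,V)$ consists of an affine algebraic group scheme $G$, a finite-dimensional $G$-module $V$, and a symmetric equivariant bracket $V\times V\to\Lie(G)$ with $[[v,v],v]=0$. Such pairs form a category equivalent to that of algebraic supergroups \cite[Theorem~29]{Mas12}, and we write $\G=(G,V)$. A $\G$-supermodule is a $\mathbb Z_2$-graded $G$-module with an odd equivariant action of $V$ such that $vw+wv=[v,w]$. By an \emph{ideal} we always mean a $G$-stable graded ideal.

Any $G$-submodule $V'\subseteq V$ gives a super-subgroup $(G,V')$. If a normal subgroup scheme $A\subseteq G$ acts trivially on a quotient module $V/I$, and $[V,I]\subseteq\Lie(A)$, then $(G/A,V/I)$ is a quotient of $\G$.

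Let $\hy(\G)$ be the super-hyperalgebra (algebra of distributions) of $\G$. We use two standard facts.
\begin{enumerate}
\item[(H1)] $\mathcal O(\G)\cong\mathcal O(G)\otimes\wedge(V^*)$ as superalgebras. The strictly increasing monomials in an ordered basis of $V$ form a basis of $\hy(\G)$ as a left or right $\hy(G)$-module. See \cite{Mas12} and \cite[\S5.1]{Shi20}.
\item[(H2)] For a smooth connected group $K$, the $K$-modules form a full subcategory of the $\hy(K)$-modules, closed under subquotients \cite[I.7.15--7.16]{Jan03}.
\end{enumerate}
The second has the following consequence.
\begin{enumerate}
\item[(H3)] Let $K\subseteq G$ be smooth and connected. A $\hy(\G)$-supermodule generated by a $\hy(K)$-submodule $M$ which is a $K$-module is itself a $K$-module.
\end{enumerate}
Indeed, it is a quotient of $\hy(\G)\otimes M$, where $K$ acts on the first factor by conjugation.

\subsection{Highest Weight Supermodules}

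From now on $\G$ is as in the Introduction. For a cocharacter $\eta$ of $T$, let $G_\eta$ be its centralizer, and let $U^\pm_\eta$ be the unipotent subgroups attached to $\pm\eta$. These groups are smooth and connected, and their Lie algebras are the parts of $\g_\eve$ on which $\eta$ is zero, positive and negative \cite[Proposition~2.1.8]{CGP15}. Adding the corresponding parts of $V$ gives super-subgroups $\G_\eta$ and $\U^\pm_\eta$. Multiplication $\U^-_\eta\times\G_\eta\times\U^+_\eta\to\G$ is bijective on tangent spaces at the identity. By (H1) and smoothness it induces an isomorphism of completed local rings. Hence
\begin{equation}\label{eq:tri}
\hy(\G)\cong\hy(\U^-_\eta)\otimes\hy(\G_\eta)\otimes\hy(\U^+_\eta).
\end{equation}
Moreover, $\hy(\U^\pm_\eta)$ has the same $T$-character as the supersymmetric algebra on $\Lie(\U^\pm_\eta)$.

For regular $\gamma$ we have $\G_\gamma=\T:=(H,V^0)$, where $H$ is the centralizer of $T$ in $G$. Over the algebraic closure, $H=T\times N^T$. Put $\B:=\T\ltimes\U^-_\gamma$ and $\B^+:=\T\ltimes\U_\gamma^+$.

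\begin{lemm}
For each $\lambda\in\Lambda$ there is a simple $\T$-supermodule $\uu(\lambda)$ on which $T$ acts by $\lambda$. It is unique up to parity change, and all simple $\T$-supermodules arise in this way.
\end{lemm}

\begin{proof}
The torus $T$ is central in $\T$, and every weight occurs in $\mathcal O(\T)$. So only uniqueness needs proof. If $M,M'$ are simple of weight $\lambda$, then $M^*\otimes M'$ is a supermodule for $(H/T,V^0)$. This supergroup is unipotent, because its even part is \cite[Theorem~41]{Mas12}. Hence $M^*\otimes M'$ has a non-zero homogeneous invariant.
\end{proof}

Let $\Cat(\G)$ be the category of $\hy(\G)$-supermodules which are $H$-modules. If $\eta$ is bounded above on the weights of $M\in\Cat(\G)$, the \emph{$\eta$-top} of $M$ is the sum of the weight spaces on which $\eta$ is maximal. Suppose that $M$ is simple. By \eqref{eq:tri}, any non-zero $\hy(\G_\eta)$-super-submodule $M'$ of the $\eta$-top satisfies
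\begin{equation}\label{eq:top}
M=\hy(\U^-_\eta)M'.
\end{equation}
Therefore the $\eta$-top is simple in $\Cat(\G_\eta)$.

The supermodule $\hy(\G)\otimes_{\hy(\B^+)}\uu(\lambda)$ lies in $\Cat(\G)$ by (H3). Its proper super-submodules do not have the weight $\lambda$, so it has a unique simple quotient $\LL(\lambda)=\LL_\gamma(\lambda)$. Up to parity change, the $\LL_\gamma(\lambda)$ are exactly the simple objects of $\Cat(\G)$ on whose weights $\gamma$ is bounded above. They depend only on the signs of $\gamma$ on $\Delta$.

As in \cite{Shi20}, set $H^0(\lambda):=\ind_\B^\G\,\uu(\lambda)$.

\begin{prop}\label{prp:formal}
We have $\lambda\in\Lambda^\flat$ if and only if $\LL(\lambda)$ is a $\G$-supermodule. In this case the socle $L(\lambda)$ of $H^0(\lambda)$ is isomorphic to $\LL(\lambda)$. Up to parity change, each simple $\G$-supermodule is isomorphic to exactly one $L(\lambda)$. The set $\Lambda^\flat$ is unchanged by field extension.
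\end{prop}

\begin{proof}
A simple $\G$-supermodule $L$ is finite-dimensional, and is simple in $\Cat(\G)$ by (H2). So it is some $\LL(\mu)$ up to parity change. By \eqref{eq:top}, its space of $\U^-_\gamma$-coinvariants is $L^\mu$. Frobenius reciprocity gives
\[
\Hom_\G(L,H^0(\lambda))\cong\Hom_\T(L^\mu,\uu(\lambda)).
\]
This proves the first claim, and shows that $L(\lambda)$ is a sum of copies of $\LL(\lambda)$. By \eqref{eq:tri}, the kernel of the evaluation map $L(\lambda)^\lambda\to\uu(\lambda)$ generates a super-submodule of $H^0(\lambda)$ on which evaluation vanishes. Such a super-submodule is zero, so there is only one copy.

Finally, induction is left exact and commutes with field extension, and the extension of $\uu(\lambda)$ has a finite filtration by simple supermodules of weight $\lambda$. This gives the last claim.
\end{proof}

By this proposition, \emph{we may and do assume from now on that $\Bbbk$ is algebraically closed}.

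\subsection{Quotients}

\begin{lemm}\label{lem:quot}
Let $\phi:(G,V)\to(G'',V'')$ be surjective on both components, with $G''$ smooth. Use the torus $\phi(T)$ and the cocharacter $\phi\circ\gamma$ for $\G''=(G'',V'')$. If $\lambda$ is a character of $\phi(T)$, then $\LL(\lambda)$ is the pullback of the corresponding object for $\G''$, and the numbers $r_\delta(\lambda)$ are the same for $\G$ and $\G''$.
\end{lemm}

\begin{proof}
The map $\phi$ carries maximal tori, centralizers of tori and the unipotent radical onto the corresponding subgroups of $G''$ \cite[11.14, 14.11]{Bor91}. So $\phi\circ\gamma$ is regular, and $b^\lambda$ is pulled back from $V''$. Since $G\to G''$ is flat, $\hy(G)\to\hy(G'')$ is surjective. By (H1), so is $\hy(\G)\to\hy(\G'')$. Hence the pullback is simple, and it has highest weight $\lambda$.
\end{proof}

\begin{lemm}\label{lem:fin}
The following are equivalent:
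\begin{enumerate}
\item $\lambda\in\Lambda^\flat$;
\item $\LL(\lambda)$ is finite-dimensional;
\item $\lambda$ is a weight of the $\gamma$-top of some finite-dimensional $\G$-supermodule.
\end{enumerate}
\end{lemm}

\begin{proof}
Clearly (1) implies (2) and (3). Passing to a composition factor shows that (3) implies (1). Assume (2), and take a simple homogeneous $\hy(G)$-submodule $M$ of $\LL(\lambda)$. By Lemma~\ref{lem:quot} for $G\to\bar G$, it is the pullback of a finite-dimensional $\hy(\bar G)$-$T$-module. Such a module is a $\bar G$-module \cite[II.1.20]{Jan03}. By (H3) and (H2), $\LL(\lambda)$ is a $\G$-supermodule.
\end{proof}

\section{Supergroups of Rank One}\label{sec:one}

We say that $\G$ has \emph{rank one} if $\Delta$ is contained in a line through $0$. We allow $\Delta=\emptyset$.

\subsection{Shrinking the Odd Part}

Let $V'\subseteq V$ be a $G$-submodule. Put $\G':=(G,V')$ and $W:=V/V'$. A prime will indicate objects attached to $\G'$. Let $\omega^+$ and $\omega^-$ be the sums of the positive and of the negative weights of $W$, with multiplicities.

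The next lemma explains why the ranks in \eqref{eq:n} are evaluated at unshifted weights.

\begin{lemm}\label{lem:rigid}
$[V',V']$ acts as zero on $W$. Consequently $b^\delta$ vanishes on $V'\times V'$ for every weight $\delta$ of $W$.
\end{lemm}

\begin{proof}
For $x,y\in V'$ and $v\in V$ we have $[[x,y],v]=-[[y,v],x]-[[v,x],y]\in V'$. If $x$ and $y$ have opposite weights, then $[x,y]\in\Lie(T)\oplus\n^T$. Its only eigenvalue on $W^\delta$ is then $b^\delta(x,y)$.
\end{proof}

For a finite-dimensional $\G'$-supermodule $M$, put $\coind\,M:=\hy(\G)\otimes_{\hy(\G')}M$. This is a $\G$-supermodule by (H3). Let $w_1,\dots,w_n\in V$ lift a basis of $W$. By (H1), $\coind\,M=\bigoplus_Jw_J\otimes M$, where $w_J$ is the increasing monomial indexed by $J\subseteq\{1,\dots,n\}$. The terms with $|J|\leq j$ form a $\G'$-super-submodule $F_j$. We have $VF_j\subseteq F_{j+1}$ and
\begin{equation}\label{eq:gr}
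F_j/F_{j-1}\cong\wedge^j(W)\otimes M\quad\text{as $G$-modules.}
\end{equation}

\begin{lemm}\label{lem:blattner}
Let $\m$ be an ideal of $\g$ contained in $\g'$, and let $L'$ be a simple $\G'$-supermodule whose annihilator $\m^+$ in $\m$ is not $\m$. Suppose that
\[
\m^+\longrightarrow\Hom_\Bbbk(W,\m/\m^+);\quad a\longmapsto[a,-]
\]
is surjective. Then the subspace of $\coind\,L'$ killed by $\m^+$ is $L'$, and $\coind\,L'$ is simple.
\end{lemm}

\begin{proof}
Let $u=\sum_K w_K\otimes u_K$ lie in $F_j\setminus F_{j-1}$, with $j>0$. Choose $J$ with $|J|=j$ and $u_J\neq0$, and choose $i\in J$. The vectors of $L'$ killed by $\m$ form a proper super-submodule, which is zero. So $cu_J\neq0$ for some homogeneous $c\in\m$. Take a homogeneous $a\in\m^+$ such that, modulo $\m^+$, we have $[a,w_i]\equiv c$ and $[a,w_l]\equiv0$ for $l\neq i$. All iterated brackets of $a$ with the $w_l$ lie in $\m$, and hence preserve the filtration. Therefore
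\[
au\equiv\sum_{|K|=j,\ i\in K}w_{K\setminus\{i\}}\otimes(\pm cu_K)\not\equiv0\pmod{F_{j-2}}.
\]
This proves the first claim. By induction on $j$, every non-zero super-submodule meets $L'$, and so it is all of $\coind\,L'$.
\end{proof}

\subsection{Two Lemmas on the Bracket}

For solvability of supergroups in general, see Masuoka and Zubkov \cite{MZ17}. We need only the following.

\begin{lemm}\label{lem:solv}
If $G$ is solvable, then $\g$ is solvable, and $b^\delta(V^\delta,V^{-\delta})=0$ for all $\delta$.
\end{lemm}

\begin{proof}
Let $\m$ be the stable term of the derived series, so that $\m=[\m,\m]$. Suppose that $\m_\odd\neq0$. Then there is a one-dimensional quotient $q:\m_\odd\to\Bbbk$, on which $G$ acts by a character $\theta$. From $[[v,v],v]=0$ we get $d\theta([v,v])\,q(v)=0$ on $\m_\odd$, so $d\theta([\m_\odd,\m_\odd])=0$. Hence $d\theta(\m_\eve)=0$, which contradicts $\m_\odd=[\m_\eve,\m_\odd]$. Thus $\m\subseteq\g_\eve$, and $\m=0$.

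If $b^\delta(x,y)\neq0$ with $x\in V^\delta$ and $y\in V^{-\delta}$, then $[x,y]$ acts invertibly on $V^{\pm\delta}$. By induction, $V^{\pm\delta}$ lie in every term of the derived series, which is impossible.
\end{proof}

Suppose now that $\G$ has rank one and $G$ is not solvable, and let $\alpha$ be the positive root of $\bar G$. There is a central isogeny $\SL_2\times Z\to\bar G$ with $Z$ a torus. It is \'etale, since $p\neq2$. Pulling $G$ back along it leaves $\g$ unchanged. By Lemma~\ref{lem:quot}, we may therefore always assume that
\begin{equation}\label{eq:cover}
\bar G=\SL_2\times Z .
\end{equation}
We regard $Z$ as a subtorus of $T$; it acts trivially on $\g$. Simple subquotients of $V$ are then $\SL_2$-modules. Let $\pi:\g_\eve\to\sll$ be the projection, and let $e,h,f$ be the usual basis of the simple Lie algebra $\sll$. Let $\osp=\sll\oplus\Bbbk^2$ be the usual simple Lie superalgebra.

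\begin{lemm}\label{lem:sl2}
Let $E\subseteq V$ be a $G$-submodule with no non-zero trivial quotient. Suppose that $E$ has a simple quotient $q:E\to S$ on which $\sll$ acts non-trivially. Then $\pi$ extends to a $G$-equivariant surjection of Lie superalgebras from $\g_\eve\oplus E$ onto $\sll$ or onto $\osp$.
\end{lemm}

\begin{proof}
Put $Q(v):=\pi([v,v])$ for $v\in E$. If $Q=0$, extend $\pi$ by zero. Assume $Q\neq0$. Since $Q(v)q(v)=0$, a generic vector of $S$ is killed by a non-zero element of $\sll$. The orbits of $\SL_2$ in $\mathbb P(\sll)$ are those of $e$ and $h$, of dimensions $1$ and $2$. Hence
\[
\dim S\leq\max\{1+\dim\Ker(e|_S),\ 2+\dim\Ker(h|_S)\}.
\]
As an $\sll$-module, $S$ is a sum of $d$ copies of a simple module of dimension $a+1\geq2$, with $a<p$ if $p>0$ \cite[II.3.17]{Jan03}. The kernel of $e$ has dimension $d$. The kernel of $h$ has dimension $d$ or $0$, according as $a$ is even or odd. The inequality forces $d=1$ and $a\leq2$. So $S$ is $\sll$ or the natural module $\Bbbk^2$.

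If $S=\sll$, then $Q(v)$ and $q(v)$ commute, so they are linearly dependent. The coordinates of $q$ are independent linear forms, so unique factorization gives $Q=\xi q$ for a linear form $\xi\neq0$. This $\xi$ is $G$-invariant, contrary to the hypothesis.

If $S=\Bbbk^2$, write $q={}^t(q_1,q_2)$. Unique factorization shows that $Q$ is a non-zero constant multiple of
$\left(\begin{smallmatrix}q_1q_2&-q_1^2\\ q_2^2&-q_1q_2\end{smallmatrix}\right)$.
After rescaling $q$, the map $\pi\oplus q$ is the required surjection onto $\osp$.
\end{proof}

\subsection{Highest Weights in Rank One}

In the rest of this section $\G$ has rank one. Put $\sigma(\mu):=\sum_{\gamma(\delta)>0}r_\delta(\mu)\delta$. The weights of $\LL(\lambda)$ are totally ordered by $\gamma$.

\begin{thm}\label{thm:one}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item If $G$ is solvable, then $\lambda\in\Lambda^\flat$, and the lowest weight of $L(\lambda)$ is $\lambda-\sigma(\lambda)$.
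\item Otherwise, $\lambda\in\Lambda^\flat$ if and only if $\av{2\lambda-\sigma(\lambda)}\geq0$.
\end{enumerate}
\end{thm}

We prepare two reductions. Let $D\subseteq T$ be the scheme-theoretic intersection of the kernels of the roots. Its centralizer in $G$ is smooth with Lie algebra $\g_\eve$ \cite[Proposition~A.8.10]{CGP15}, so $D$ is central in $\G$. Put
\[
\z:=\Lie(D),\qquad\rr:=\z\oplus\n,\qquad\chi:=d\lambda|_\rr .
\]
The linear form $\chi$ is $G$-invariant. In case (2), $\z=\Lie(Z)$.

\begin{lemm}\label{lem:kill}
An ideal $\cc$ of $\g$ with $\cc_\eve\subseteq\Ker(\chi)$ kills $\LL(\lambda)$. Moreover, Theorem~\ref{thm:one} for $\G$ and $\lambda$ follows from the theorem for a quotient of $\G$ with odd part $V/\cc_\odd$.
\end{lemm}

\begin{proof}
Let $A$ be the kernel of the action of $(D\cap\Ker\lambda)\times N$ on $V/\cc_\odd$. It is normal in $G$, its Lie algebra contains $\cc_\eve$, and $\lambda$ is trivial on $A\cap T$. Apply Lemmas~\ref{lem:quot} and~\ref{lem:fin} to $(G/A,V/\cc_\odd)$.
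\end{proof}

\begin{lemm}\label{lem:transfer}
Suppose that a $G$-submodule $V'$ is the orthogonal, for $b^\lambda$, of a $T$-stable subspace $I\subseteq V'$. Suppose also that, if $\lambda\in\Lambda^\flat$, then $L(\lambda)\cong\coind\,L'$ for a simple $L'$. If Theorem~\ref{thm:one} holds for $\G'$, then it holds for $\G$ and $\lambda$.
\end{lemm}

\begin{proof}
Put $\lambda':=\lambda-\omega^+$. By \eqref{eq:gr}, Lemma~\ref{lem:fin} and the hypothesis, $\lambda\in\Lambda^\flat$ if and only if $\lambda'\in(\Lambda^\flat)'$.

Choose a $T$-stable complement $W_1$ to $V'$, and a $T$-stable subspace $I_1\subseteq I$ paired perfectly with $W_1$. Since $I_1$ is isotropic, $I_1\oplus W_1$ is non-degenerate. Its orthogonal $V_1$ satisfies $V'=I_1\oplus V_1$, and $I_1$ is orthogonal to $V'$. Hence
\begin{equation}\label{eq:rank}
r_\delta(\lambda)=r'_\delta(\lambda)+\dim W^\delta+\dim W^{-\delta}.
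\end{equation}
Lemma~\ref{lem:rigid} gives $r'_\delta(\lambda)=r'_\delta(\lambda')$. So $\sigma(\lambda)=\sigma'(\lambda')+\omega^+-\omega^-$, and
\[
\lambda-\sigma(\lambda)=\lambda'-\sigma'(\lambda')+\omega^-,\qquad
2\lambda-\sigma(\lambda)=2\lambda'-\sigma'(\lambda')+\omega^++\omega^-.
\]
The first equality and \eqref{eq:gr} give (1). The second gives (2), because $\omega^++\omega^-$ is the character $\det W$ of $G$ and is therefore orthogonal to $\alpha^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We use induction on $\dim V$. The case $V=0$ is classical, so let $V\neq0$. Dividing by the scheme-theoretic kernel of $N\to\GL(V)$, we may assume that $\n$ acts faithfully on $V$.

\smallskip
\emph{Step 1: trivial quotients.}
Suppose that $W=V/V'$ is a non-zero trivial module. Then $\sigma=\sigma'$. Every simple $\G$-supermodule $L$ contains a simple $\G'$-supermodule $L'$. Conversely, every $L'$ embeds in a simple quotient $L$ of $\coind\,L'$. In both cases $L$ is a quotient of $\coind\,L'$, so $L$ and $L'$ have the same set of weights by \eqref{eq:gr}. The theorem follows by induction. So we assume that $V$ has no non-zero trivial quotient.

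Let $\m$ be a minimal non-zero ideal of $\g/\z$. Let $\tilde\m$ be its preimage in $\g$, and put $I:=\m_\odd$. Either $[\m,\m]=0$ or $[\m,\m]=\m$.

\smallskip
\emph{Step 2: $\m$ is abelian.}
We claim that $\tilde\m_\eve\subseteq\rr$. The module $\g_\eve/\rr$ is $\Lie(T)/\z$ or $\sll$. So if the claim fails, $\tilde\m_\eve$ contains an element $t+x$ with $t\in\Lie(T)\setminus\z$ and $x\in\n^T$. This element acts invertibly on some root space. That root space lies in $\m$, and then in $[\m,\m]$, a contradiction.

Since $\n$ acts faithfully on $V$, it follows that $I\neq0$. The form $\chi([\ ,\ ])$ on $\m$ is well defined, and its radical is an ideal. The radical contains $\m_\eve$, because $[\tilde\m_\eve,\tilde\m]\subseteq\z\cap(\n\oplus V)=0$. Thus either the form is zero, or it is non-degenerate and $\m=I$. Let $V'$ be the orthogonal of $I$ for $b^\lambda$. It is $G$-stable, since $[V,I]\subseteq\rr$.

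(a) \emph{The form is zero.} Then $I\subseteq V'$, and $\cc:=(\tilde\m_\eve\cap\Ker\chi)\oplus I$ is an ideal of $\g'$. If $V'=V$, we conclude by Lemma~\ref{lem:kill}. Otherwise $\chi\neq0$. Suppose that $\lambda\in\Lambda^\flat$, and let $L'\subseteq L(\lambda)$ be a simple $\G'$-super-submodule. Then $\z$ acts on $L'$ by $\chi$. By Lemma~\ref{lem:kill} for $\G'$, the annihilator of $L'$ in $\tilde\m$ is $\cc$. The map $I\to W^*$ given by $b^\lambda$ is surjective, so $\coind\,L'$ is simple by Lemma~\ref{lem:blattner}. It is therefore $L(\lambda)$, and Lemma~\ref{lem:transfer} applies.

(b) \emph{The form is non-degenerate.} Then $[V,I]\subseteq\z$, the $G$-module $I$ is simple and self-dual, and $V=I\oplus V'$. By Step~1, $I$ is non-trivial, so $G$ is not solvable. The action $G\to\SL_2\to\mathrm{SO}(I)$ lifts to a homomorphism
\[
\rho:G\longrightarrow\mathrm{Spin}(I)\subseteq\Cl(I),
\]
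where $\Cl(I)$ is the Clifford superalgebra with relations $xy+yx=b^\lambda(x,y)$. By Lemma~\ref{lem:rigid}, $d\rho([V',V'])=0$. Under $\rho$, every non-zero $\Cl(I)$-module has highest weight $s:=\omega^+/2$.

Consider finite-dimensional supermodules on which $Z$ acts through $\lambda$. Such a $\G$-supermodule $M$ is a $\Cl(I)$-module. The formula $g*u:=\rho(g)^{-1}gu$ defines a new action of $G$ which commutes with $\Cl(I)$. Together with the given action of $V'$, it makes $M$ a $\G'$-supermodule. Each weight space for the new action is a $\Cl(I)$-module, so the highest weight has decreased by $s$. Conversely, if $M'$ is such a $\G'$-supermodule, then $\Cl(I)\otimes M'$ is a $\G$-supermodule, with $g$ acting as $\rho(g)\otimes g$. Here the highest weight has increased by $s$.

By Lemma~\ref{lem:fin}, $\lambda\in\Lambda^\flat$ if and only if $\lambda':=\lambda-s$ lies in $(\Lambda^\flat)'$. By Lemma~\ref{lem:rigid}, $\sigma(\lambda)=\sigma'(\lambda')+2s$. Hence $2\lambda-\sigma(\lambda)=2\lambda'-\sigma'(\lambda')$, and induction applies.

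\smallskip
\emph{Step 3: the structure of $\m$ when $\m=[\m,\m]$.}
By Lemma~\ref{lem:solv}, $G$ is not solvable. So $G=G^1\times Z$, where $G^1$ is the preimage of $\SL_2$. We identify $(\g/\z)_\eve$ with $\Lie(G^1)$.

We have $I=[\m_\eve,I]$. If $\m_\eve\subseteq\n$, nilpotency gives first $I=0$ and then $\m=0$. So $\pi(\m_\eve)=\sll$. By Step~2 we may assume that no minimal ideal is abelian, so the same holds for every minimal ideal. Distinct minimal ideals commute, so $\m$ is the only one. In particular its centralizer in $\g/\z$ is zero. It follows that $I\neq0$, since otherwise $V$ would centralize $\m$.

As $I=[\m_\eve,I]$, the algebra $\sll$ acts non-trivially on every simple quotient of $I$. Lemma~\ref{lem:sl2} gives an equivariant surjection $\m\to\s$, where $\s$ is $\sll$ or $\osp$. Its kernel $\m^+$ satisfies $\m^+_\eve\subseteq\n$. Put
\[
V':=\{v\in V\mid[\m^+,v]\subseteq\m^+\}\supseteq I,\qquad W:=V/V'.
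\]
For $v\in V$, the map $\m^+\to\s$ induced by $a\mapsto[a,v]$ commutes with the adjoint action of $\m$, because $[\m^+,[\m,v]]\subseteq\m^+$. A basis of $W$ gives linearly independent maps of this kind. The $\m$-supermodule $\s$ is simple, and its even endomorphisms are scalars. So these maps are jointly surjective, that is,
\begin{equation}\label{eq:onto}
\m^+\longrightarrow\Hom_\Bbbk(W,\s)\quad\text{is surjective.}
\end{equation}
Apply Lemma~\ref{lem:blattner} to $\tilde\m$ and the $\G'$-super-submodule $\s^*$ of the simple $\G$-supermodule $\m^*$. It gives $\m^*\cong\coind\,\s^*$. Since $\m_\eve$ kills $W$, \eqref{eq:gr} shows that $\m^*$ has no trivial composition factor as an $\m_\eve$-module. Hence $\sll$ acts non-trivially on every $G$-composition factor of $I^*$.

We claim that
\begin{equation}\label{eq:forms}
b(V,I)=0\quad\text{for every $G$-invariant symmetric bilinear form $b$ on $V$.}
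\end{equation}
Otherwise there is a non-zero $G$-map $V\to I^*$, and Lemma~\ref{lem:sl2} applies to $E=V$. The kernel of the resulting map from $\g/\z$ onto $\sll$ or $\osp$ does not contain $\m$, so it is zero. Thus $V=\Bbbk^2$. This module has no non-zero invariant symmetric form, and the claim follows.

By \eqref{eq:forms}, the $\z$-component of $[V,I]$ is zero. So $\m\subseteq\Lie(G^1)\oplus V$ is an ideal of $\g$ itself. Put $m:=\av{\lambda}$.

\smallskip
\emph{Step 4: the case $V'\neq V$.}
A simple quotient of $W$ is non-trivial by Step~1, but it is killed by $\sll$. So $p>0$.

Suppose that $p\mid m$. Let $A$ be the kernel of the action of the first Frobenius kernel of $G^1$ on $V/I$. Then $[V,I]\subseteq\m_\eve\subseteq\Lie(A)$, and $\lambda$ is trivial on $A\cap T\subseteq\alpha^\vee(\mu_p)$. The group $G/A$ is not solvable, and the image of $\alpha^\vee$ is a positive multiple of its positive coroot. We conclude by Lemma~\ref{lem:quot} and the theorem for $(G/A,V/I)$.

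Suppose that $p\nmid m$. On $\m_\eve$, the form $d\lambda$ is $m$ times the coefficient of $h$ in $\pi$. So \eqref{eq:onto} shows that $V'$ is the orthogonal of $\m^+_\odd$ for $b^\lambda$. Let $\lambda\in\Lambda^\flat$, and let $L'\subseteq L(\lambda)$ be a simple $\G'$-super-submodule. An element of $\m_\eve$ of weight zero lying over $h$ acts invertibly on $L(\lambda)^\lambda$. Hence the vectors of $L(\lambda)$ killed by $\m$ form a proper super-submodule, which is zero. On the other hand, $\m^+$ kills $L'$, by Lemma~\ref{lem:kill} for $\G'$. As $\s$ is simple, $\m^+$ is the annihilator of $L'$ in $\m$. By \eqref{eq:onto} and Lemma~\ref{lem:blattner}, $L(\lambda)\cong\coind\,L'$. So Lemma~\ref{lem:transfer} applies.

\smallskip
\emph{Step 5: the case $V'=V$.}
Now $\m^+$ is an ideal, so $\m^+=0$. Since $I\neq0$, we get $\m\cong\osp$. The group $N$ acts trivially on the simple modules $\m_\eve$ and $I$. So $\n$ centralizes $\m$, and $N=1$. We label weights by their values on $\alpha^\vee$.

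Since $I$ generates $\m$, the bracket embeds $V$ in $\Hom_\Bbbk(I,\sll)$, whose weights are $3,1,1,-1,-1,-3$. Also $h$ kills $V/I$. Hence either $V=I$, or $p=3$ and $V/I$ is the Frobenius twist of $\Bbbk^2$. In both cases $V/I$ has no non-zero invariant symmetric form, so $[V,V]\subseteq\sll$ by \eqref{eq:forms}. Thus $Z$ is a direct factor of $\G$, and we may assume $Z=1$. The set $\Lambda^\flat\subseteq\mathbb Z_{\geq0}$ contains $0$. It is closed under addition, by Lemma~\ref{lem:fin} applied to tensor products.

If $V=I$, then $\hy(\G)\otimes_{\hy(G)}\Bbbk$ has highest weight $1$, so $\Lambda^\flat=\mathbb Z_{\geq0}$. The number $\av{\sigma(\lambda)}$ is $1$ if $m\neq0$ in $\Bbbk$, and $0$ otherwise. So the theorem holds.

The remaining case is the supergroup of \cite{BZ25}. Let $v_3,v_1,v_{-1},v_{-3}$ be a basis of weight vectors of $V$. By the embedding above, $[v_3,v_{-1}]\in\Bbbk^\times e$ and $[v_{-3},v_1]\in\Bbbk^\times f$, while $[v_3,v_1]=0$. The Jacobi identity gives
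\[
[[v_{-1},v_{-1}],v_3]=-2[[v_3,v_{-1}],v_{-1}]\neq0,
\]
so $[f,v_3]\neq0$. It then gives
\[
[[v_3,v_{-3}],v_1]=-[[v_{-3},v_1],v_3]\neq0 .
\]
Hence $[v_3,v_{-3}]\in\Bbbk^\times h$. So $\av{\sigma(\lambda)}$ is $4$ if $3\nmid m$, and $0$ otherwise. We must therefore show that $\Lambda^\flat=\mathbb Z_{\geq0}\setminus\{1\}$. The supermodules $\m$ and $\g$ show that $2,3\in\Lambda^\flat$. A supermodule with weights in $\{0,\pm1\}$ is killed by $v_{\pm3}$, and hence by $h$. So $1\notin\Lambda^\flat$.
\end{proof}

\section{Borel-Weil Theorem for $\G$}\label{sec:BW}

We return to a general $\G$.

\subsection{Crossing a Wall}

The roots define hyperplanes in $\Hom(\Lambda,\Q)$, which divide it into chambers. We rescale rational points to cocharacters when necessary.

\begin{lemm}\label{lem:wall}
Let $\gamma$ and $\gamma'$ lie in adjacent chambers, and let $\eta$ be a point of their common wall which lies on no other hyperplane. Let $R$ be the $\gamma$-positive ray in the line spanned by the roots vanishing at $\eta$. Let $\mu\in\Lambda$.
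\begin{enumerate}
\item If $R$ contains no root of $\bar G$, then $\LL_\gamma(\mu)\cong\LL_{\gamma'}(\mu-\sigma_R(\mu))$ up to parity change.
\item Suppose that $R$ contains a root $\alpha$ of $\bar G$. If $\av{2\mu-\sigma_R(\mu)}<0$, then $\LL_\gamma(\mu)$ is infinite-dimensional. Otherwise its set of weights is stable under the reflection $s_\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
The supergroup $\G_\eta$ has rank one. The reductive quotient of $G_\eta$ is the centralizer of $\eta$ in $\bar G$, and the forms $b^\mu$ for $\G_\eta$ are the restrictions of those for $\G$. Since $\eta$ is non-positive on the $\gamma$-negative roots, its maximum on the weights of $\LL_\gamma(\mu)$ is $\eta(\mu)$. So the $\eta$-top $M$ is the simple object of $\Cat(\G_\eta)$ of highest weight $\mu$.

In case (1), $G_\eta$ is solvable. By Theorem~\ref{thm:one}, $M$ has lowest weight $\mu-\sigma_R(\mu)$. Now $\gamma'$ is negative on $R$ and on all roots on which $\eta$ is negative. By \eqref{eq:top}, it attains its maximum on the weights of $\LL_\gamma(\mu)$ at $\mu-\sigma_R(\mu)$.

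In case (2), Theorem~\ref{thm:one} says that $M$ is infinite-dimensional if $\av{2\mu-\sigma_R(\mu)}<0$, and is a $\G_\eta$-supermodule otherwise. In the latter case $\LL_\gamma(\mu)$ is a $G_\eta$-module by (H3), and $G_\eta$ contains a representative of $s_\alpha$.
\end{proof}

\subsection{Simple $\G$-Supermodules}

\begin{thm}\label{thm:main}
Let $\G$ be an affine algebraic supergroup over a field of characteristic different from $2$, whose even part is smooth and connected and has a split maximal torus. Then
\[
\Lambda^\flat=\{\lambda\in\Lambda\mid n_\alpha(\lambda)\geq0\text{ for every simple root }\alpha\}.
\]
The map $\lambda\mapsto L(\lambda)$ is a bijection from this set onto the set of isomorphism classes of simple $\G$-supermodules modulo parity change.
\end{thm}

\begin{proof}
By Proposition~\ref{prp:formal}, it remains to prove the equality over an algebraically closed field. Fix a simple root $\alpha$, and consider the segment
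\[
\gamma-t\alpha^\vee,\qquad0\leq t\leq\gamma(\alpha)/2 .
\]
Except for its endpoint, it lies in the open dominant Weyl chamber of $\bar G$, because $\av{\beta}\leq0$ for every simple root $\beta\neq\alpha$. It meets the hyperplane of a root $\delta$ exactly when $t$ is the slope of $\delta$. So it meets one hyperplane at a time, and it ends on that of $\alpha$. Apart from rays containing no odd root, for which $\sigma_R=0$, the rays met before the endpoint are $R_1,\dots,R_\ell$, in this order.

By Lemma~\ref{lem:wall}(1), $\LL(\lambda)$ has highest weight $\lambda^{(\ell)}$ for the last chamber on the segment. By Lemma~\ref{lem:wall}(2), it is infinite-dimensional if $n_\alpha(\lambda)<0$, and its set of weights is $s_\alpha$-stable otherwise. In particular the inequalities are necessary.

Suppose that they all hold. Then the set of weights of $\LL(\lambda)$ is stable under the Weyl group of $\bar G$. Let $w_0$ be the longest element. The regular cocharacters $\gamma$ and $-w_0\gamma$ lie in the same Weyl chamber, so their chambers are joined by a sequence of wall crossings as in Lemma~\ref{lem:wall}(1). Hence $-w_0\gamma$ is bounded above on the weights of $\LL(\lambda)$, and by symmetry so is $-\gamma$. By \eqref{eq:top}, the eigenspaces of $\gamma$ in $\LL(\lambda)$ are finite-dimensional. So $\LL(\lambda)$ is finite-dimensional, and $\lambda\in\Lambda^\flat$ by Lemma~\ref{lem:fin}.
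\end{proof}

A simple supermodule is of \emph{type} $\mathtt Q$ if it is isomorphic to its parity change. For quasireductive $\G$ the type is determined in \cite[\S4.4]{Shi20}. Over an algebraically closed field the answer in general is the same.

\begin{prop}
$L(\lambda)$ is of type $\mathtt Q$ if and only if $r_0(\lambda)$ is odd.
\end{prop}

\begin{proof}
The supermodules $L(\lambda)$ and $\uu(\lambda)$ have the same type, so we may assume $\G=\T$. We repeat the induction of Theorem~\ref{thm:one}, omitting Step~1. The case $V=0$ is clear, and by Lemma~\ref{lem:solv} only Step~2 occurs. Passing to a quotient changes neither the type nor $r_0(\lambda)$. The coinduction in case (a) preserves the type by Lemma~\ref{lem:blattner}, and the parity of $r_0(\lambda)$ by \eqref{eq:rank}. In case (b), $I$ is a trivial one-dimensional module. A $\G$-supermodule of weight $\lambda$ is then a $\G'$-supermodule of weight $\lambda$ with a supercommuting action of $\Cl(I)$. This reverses the type \cite[\S12.2]{Kle05}, and $r_0(\lambda)=r'_0(\lambda)+1$.
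\end{proof}

\section{Some Applications and Examples}\label{sec:appl}

\subsection{Comparison with Dominant Weights}

Put $c_\alpha(\lambda):=\av{\lambda}-n_\alpha(\lambda)$. By \eqref{eq:n}, this number depends only on the form $b^\lambda$. In particular it depends only on $\lambda$ modulo $p\Lambda$.

\begin{thm}\label{thm:dom}
For every simple root $\alpha$ we have $0\leq c_\alpha(\lambda)\leq\av{\varrho}$. Hence
\[
\{\lambda\in\Lambda\mid\lambda-\varrho\text{ is dominant}\}\subseteq\Lambda^\flat\subseteq\Lambda^+ .
\]
Moreover, $\Lambda^\flat=\Lambda^+$ if and only if $\av{\varrho}\leq\frac12$ for every simple root $\alpha$.
\end{thm}

\begin{proof}
The number $d_\delta$ is invariant under the Weyl group and under $\delta\mapsto-\delta$. So the positive $\delta$ with $s_\alpha\delta$ positive contribute zero in total to $\av{\varrho}$. On the other positive $\delta$, the involution $\delta\mapsto-s_\alpha\delta$ preserves $\av{\delta}$ and replaces the slope $t$ by $\gamma(\alpha)-t$. Therefore
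\begin{equation}\label{eq:rho}
\av{\varrho}=\sum_{i=1}^\ell\sum_{\delta\in R_i}d_\delta\av{\delta}+\frac12\sum_{\delta\in R_\alpha}d_\delta\av{\delta}.
\end{equation}
All $\av{\delta}$ here are positive. We obtain $c_\alpha(\lambda)$ by replacing each $d_\delta$ with a value of $r_\delta$. This proves the bounds.

Suppose that $\av{\varrho}\leq\frac12$, and let $\lambda\in\Lambda^+$. If $\av{\lambda}\geq1$, then $n_\alpha(\lambda)\geq0$. Let $\av{\lambda}=0$. Only $\delta=\alpha/2$ can contribute to \eqref{eq:rho}, and then $d_\delta=1$. Choose a representative $\dot s\in G$ of $s_\alpha$ with $\dot s^2=\alpha^\vee(-1)$. (Lift the usual representative in $\bar G$ to the normalizer of $T$, and take its semisimple part.) The form $b^\lambda$ is $\dot s$-invariant, so $b^\lambda(x,\dot sy)$ is an alternating form on $V^{\alpha/2}$. Thus $r_{\alpha/2}(\lambda)$ is even, hence zero, and $n_\alpha(\lambda)=0$.

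Conversely, suppose that $\Lambda^\flat=\Lambda^+$, and fix $\alpha$. In the rest of the proof, $\delta$ lies in one of the rays in \eqref{eq:rho}. If $\mu$ is dominant and $\av{\mu}=0$, then $c_\alpha(\mu)=0$, which forces $r_\delta(\mu)=0$ for all $\delta$. Such $\mu$ generate the subgroup $\Lambda_0\subseteq\Lambda$ orthogonal to $\alpha^\vee$. Choose a dominant $\lambda$ with $\Lambda=\Lambda_0\oplus\mathbb Z\lambda$. Then $m:=\av{\lambda}$ is $1$ or $2$, and
\[
b^\mu=\frac{\av{\mu}}{m}\,b^\lambda\quad\text{on }V^\delta\times V^{-\delta},\text{ for all }\mu\in\Lambda.
\]
In particular $d_\delta=r_\delta(\lambda)=r_\delta(\alpha)$.

Assume that $d_\delta>0$ for some $\delta\in R_i$, and take $i$ minimal, so that $\lambda^{(i-1)}=\lambda$. Apply Lemma~\ref{lem:solv} to the rank one supergroup attached to $R_i$. It shows that the positive integer $\av{\delta}/m$ is zero in $\Bbbk$. Then $c_\alpha(\lambda)\geq\av{\delta}>m$, a contradiction.

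So only $R_\alpha$ contributes to \eqref{eq:rho}, and $\av{\varrho}=c_\alpha(\lambda)\leq m$. Every contributing $\delta$ thus has $\av{\delta}\in\{m,2m\}$, which is non-zero in $\Bbbk$. Pass to the rank one supergroup attached to $R_\alpha$, and arrange \eqref{eq:cover}. Let $E$ be the stable term of the chain $V\supseteq[\g_\eve,V]\supseteq[\g_\eve,[\g_\eve,V]]\supseteq\cdots$. It contains $V^{\pm\delta}$ for every contributing $\delta$, and $E=[\g_\eve,E]$. By Lemma~\ref{lem:sl2}, the form $b^\alpha$ on $E$ is zero or factors through $\Bbbk^2$. Hence $\av{\varrho}\leq\frac12$.
\end{proof}

If $\G$ has a distinguished parabolic super-subgroup as in \cite[\S5]{Shi20}, then the set of positive odd roots is stable under the Weyl group. In that case \eqref{eq:rho} is zero, and we recover Shibata's equality $\Lambda^\flat=\Lambda^+$.

\subsection{Steinberg's Tensor Product Theorem}

Let $p>2$ and $r\geq1$. The $r$-th Frobenius kernel of $\G$ is $\G_r=(G_r,V)$. For $\mu\in\Lambda^+$, we regard $L_\ev(p^r\mu)$ as a $\G$-supermodule on which $\G_r$ acts trivially. Set
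\[
\Lambda^\flat_r:=\{\lambda\in\Lambda\mid0\leq n_\alpha(\lambda)<p^r\text{ for every simple root }\alpha\}.
\]

\begin{thm}\label{thm:steinberg}
Let $\lambda\in\Lambda_r^\flat$ and $\mu\in\Lambda^+$. Then $L(\lambda)$ is simple over $\G_r$, and
\[
L(\lambda+p^r\mu)\cong L(\lambda)\otimes L_\ev(p^r\mu)
\]
up to parity change. If the derived group of $\bar G$ is simply connected, then $\Lambda^\flat=\Lambda_r^\flat+p^r\Lambda^+$, and no $L(\nu)$ with $\nu\in\Lambda^\flat\setminus\Lambda^\flat_r$ is simple over $\G_r$.
\end{thm}

\begin{proof}
We combine Theorem~\ref{thm:main} with the usual Clifford theory. Put $L:=L(\lambda)$. Let $A$ be the algebra of linear operators on $L$ generated by $\hy(\G_r)$ and the parity operator. It is normalized by $G$. So the Jacobson radical of $A$ maps $L$ onto a proper super-submodule, and hence is zero. Since $G$ is connected, it fixes the central idempotents of $A$. Thus $A$ is simple, and $L=S\otimes M$ with $A=\End_\Bbbk(S)$.

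The group $G$ maps to the normalizer $(\GL(S)\times\GL(M))/G_{\mathrm m}$ of $A$. Pulling back $\GL(S)\times\GL(M)$, we get a central extension $\tilde G$ of $G$ by $G_{\mathrm m}$. It is smooth and connected. Since $G_r$ acts on $L$ through $\GL(S)$, it lifts to a normal subgroup of $\tilde G$ acting trivially on $M$. Composing the bracket with the differential of this lift gives a Harish-Chandra pair $(\tilde G,V)$ which maps onto $\G$. Both $S$ and $M$ are simple supermodules for it, where $V$ acts as zero on $M$.

Let $\lambda_S$ and $\lambda_M$ be their highest weights, so that $\lambda=\lambda_S+\lambda_M$. Since $[V,V]$ kills $M$, we have $b^{\lambda_M}=0$. By Lemma~\ref{lem:quot} and Theorem~\ref{thm:main},
\[
p^r>n_\alpha(\lambda)=n_\alpha(\lambda_S)+\av{\lambda_M}\geq\av{\lambda_M}\geq0 .
\]
The group $\tilde G_r$ acts on $M$ by scalars, so $\lambda_M-s_\alpha\lambda_M$ is divisible by $p^r$. Hence $p^r$ divides $2\av{\lambda_M}$, and $\av{\lambda_M}=0$ for all $\alpha$. Thus $\dim M=1$, the algebra $A$ contains all linear operators on $L$, and $L$ is simple over $\G_r$.

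Every super-submodule of $L\otimes L_\ev(p^r\mu)$ is now of the form $L\otimes M'$, with $M'$ a $G$-submodule. So this tensor product is simple, and it has highest weight $\lambda+p^r\mu$. The last assertions follow from the existence of fundamental weights and the equality $n_\alpha(\lambda+p^r\mu)=n_\alpha(\lambda)+p^r\av{\mu}$.
\end{proof}

\subsection{Some Examples}

In these examples $\bar G=\GL_n$. We write $\lambda=\sum_i\lambda_i\epsilon_i$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$. For an integer $a$, let $[a]$ be $1$ if $a\neq0$ in $\Bbbk$, and $0$ otherwise.

\begin{ex}
For the queer supergroup $\mathbf Q(n)$, we have $\ell=0$ for every simple root, and
\[
n_{\alpha_i}(\lambda)=\lambda_i-\lambda_{i+1}-[\lambda_i+\lambda_{i+1}].
\]
So $\Lambda^\flat$ consists of the dominant weights for which $\lambda_i=\lambda_{i+1}$ implies $\lambda_i\in p\mathbb Z$. This is the result of \cite{BKl03}.
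\qed
\end{ex}

\begin{ex}
For the periplectic supergroup $\mathbf P(n)$, the only non-zero ranks are $r_{\pm(\epsilon_i+\epsilon_j)}(\mu)=[\mu_i-\mu_j]$, where $i\neq j$. Take $n=3$ and a dominant $\gamma$ with $\gamma(\epsilon_1+\epsilon_3)>0>\gamma(\epsilon_2+\epsilon_3)$. For this Borel super-subgroup there is no distinguished parabolic. No ray contributes to $c_{\alpha_2}$. Exactly one of $\epsilon_1+\epsilon_3$ and $-\epsilon_2-\epsilon_3$ contributes to $c_{\alpha_1}$. Hence $\Lambda^\flat$ consists of the dominant weights for which $\lambda_1=\lambda_2$ implies $\lambda_1-\lambda_3\in p\mathbb Z$.
\qed
\end{ex}

\begin{ex}
Let $G$ be the automorphism group of the superalgebra $\wedge(\xi_1,\dots,\xi_n)$, and let $V$ be the space of its odd derivations. Then $\g$ is the Cartan type Lie superalgebra $W(n)$, and $G$ is not reductive for $n\geq3$. Only the roots $\pm\epsilon_i$ can have non-zero rank. Since $[\partial_i,\xi_i\xi_j\partial_j]=\xi_j\partial_j$ for $j\neq i$, we get $r_{\pm\epsilon_i}(\mu)=\max_{j\neq i}[\mu_j]$.

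Let $\gamma$ be dominant. If all $\gamma(\epsilon_i)$ have the same sign, then $\Lambda^\flat=\Lambda^+$. If $\gamma(\epsilon_k)>0>\gamma(\epsilon_{k+1})$, then $c_{\alpha_i}=0$ for $i\neq k$, and exactly one of $\epsilon_k$ and $-\epsilon_{k+1}$ contributes to $c_{\alpha_k}$. Hence $\Lambda^\flat$ consists of the dominant weights for which $\lambda_k=\lambda_{k+1}$ implies $\lambda\in p\Lambda$.
\qed
\end{ex}

\end{document}
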